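\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\Rp{\mathbb{R}_+}
\def\Rpnn{\Rp^{n\times n}}
\def\crit{{\mathcal C}}
\def\digr{{\mathcal D}}
\def\proj{{\mathcal P}}
\def\nacht{{\mathcal N}}
\def\ultim{{\mathcal U}}
\def\rk{\operatorname{rk}}

\begin{document}

\title{CSR expansions and tropical rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sergeev and Schneider proved that for $t\geq 3n^2$ the max-algebraic
powers $A^t$ of $A\in\Rpnn$ are sums of terms $\lambda^tCS^tR$ with
$CS^tR$ periodic in $t$. The threshold has since been lowered to
$(n-1)^2+1$, and to $(f-1)^2+2$ where $f$ is the factor rank of $A$.
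We show that the expansion holds for $t\geq (r-1)^2+3$, where
$r\geq 2$ is the tropical rank of $A$, and that this is best possible
for every $r$. Here $r\leq f\leq n$, and $f$ can be arbitrarily large
when $r=2$. We also find a sharp refinement involving the girth of the
critical graphs. For $t\geq r^2+r+2$ we show that the expansion
collapses to one product $CS^tR$ with a monomial matrix $S$ of order
at most $r$. Finally, we bound the threshold of the ultimate expansion
independently of $n$.
\end{abstract}

\maketitle

\section{Introduction}

{\em Max algebra} is linear algebra over the set $\Rp$ of nonnegative
numbers, with $a\oplus b:=\max(a,b)$ in the role of addition and with
the usual multiplication. Matrices are added entrywise and multiplied
by the rule $(AB)_{ij}=\bigoplus_k a_{ik}b_{kj}$. All matrix products
and powers in this paper are meant in this sense. Taking logarithms
translates everything into the max-plus setting.

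The powers of an irreducible matrix are ultimately periodic up to a
scalar factor \cite{But}, but the time needed to reach this regime
depends on the entries. Nachtigall \cite{Nacht} found that the
dependence disappears if several periodic sequences with different
growth rates are allowed. Sergeev and Schneider \cite[Theorem 4.2]{SS}
gave this an algebraic form: every $A\in\Rpnn$ satisfies
\begin{equation}
\label{e:intro}
A^t=\bigoplus_{\mu=1}^m\lambda_{\mu}^t\,C_{\mu}S_{\mu}^tR_{\mu}
\end{equation}
for $t\geq 3n^2$, where $m\leq n$ and each sequence
$C_{\mu}S_{\mu}^tR_{\mu}$ is periodic. Nishida \cite{Nis} has shown
that an expansion of this kind can be computed in $O(n^3)$ operations.

Merlet, Nowak and Sergeev \cite{MNS} lowered the threshold in
\eqref{e:intro} to the Wielandt number $(n-1)^2+1$, and to the
Dulmage--Mendelsohn number $g(n-2)+n$, where $g$ is the greatest girth
of a critical component. In terms of $n$ this is optimal already for
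Boolean matrices \cite{DM,Wie}; the extremal weighted matrices are
studied in \cite{MNS2}.

Further progress came from replacing $n$ by a rank.
Kennedy-Cochran-Patrick, Merlet, Nowak and Sergeev \cite{KMNS}
obtained the thresholds $(f-1)^2+2$ and $g(f-2)+f+1$, where $f$ is the
{\em factor rank} of $A$. This extends a Boolean bound of Gregory,
Kirkland and Pullman \cite{GKP} and bounds for critical rows and
columns from \cite{MNSS}, and it is the closest predecessor of our
result. The {\em tropical rank} $r$ is the smallest of the usual ranks
of max algebra \cite{AGG,DSS}, and no function of $r$ bounds $f$.
Izhakian and Merlet \cite{IM} linked it to \eqref{e:intro} by proving
that the factor rank of $A^t$ is at most $r$. Their threshold,
however, is still $(n-1)^2+1$.

The aim of this paper is to show that the tropical rank alone controls
the expansion. We prove that if the tropical rank of $A$ is at most
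$r$, where $r\geq2$, then \eqref{e:intro} holds for all
\begin{equation}
\label{e:T}
t\geq T(r,g):=\min\{(r-1)^2+3,\ g(r-2)+r+2\}.
\end{equation}
The first number is attained for every $r\geq 2$, and the second one
whenever $g<r$ are coprime. If $r<f$, then $(r-1)^2+3$ is strictly
less than both $(n-1)^2+1$ and $(f-1)^2+2$. If $r=f$, these older
bounds can be smaller by at most $2$, but apart from the smallest
sizes they are consequences of the new one, see Remark~\ref{r:old}. We
do not consider the refinements by cyclicity given in \cite{KMNS}, or
the two alternative expansion schemes of \cite{MNS}.

The known proofs shorten a path by finding a repeated node and
deleting a cycle, either in the digraph of $A$ or in a digraph on $f$
nodes supplied by a factorization. Small tropical rank supplies no
such digraph. We use instead that any $r+1$ edges can exchange their
end nodes without loss of weight. An exchange may disconnect a path or
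lead it away from the critical graph, and most of the work goes into
controlling these two effects.

Section~\ref{s:prel} collects the definitions and the facts that we
quote. In Section~\ref{s:short} we turn exchanges into two operations
on paths, called shortcuts and detours. In Section~\ref{s:csr} they
are used to shorten the paths through a critical cycle, see
Theorem~\ref{t:reduction}. The main result, Theorem~\ref{t:main},
follows in Section~\ref{s:nacht}. In Section~\ref{s:few} we show that
for $t\geq r^2+r+2$ at most $r$ terms are needed, see
Theorem~\ref{t:few}, which removes $n$ from the theorem of Izhakian
and Merlet. Section~\ref{s:ult} treats the ultimate expansion, and
Section~\ref{s:ex} contains the examples that prove sharpness.

\section{Preliminaries}
\label{s:prel}

In this section we fix the terminology for digraphs and ranks, and we
quote the path interpretation of CSR products.

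The digraph $\digr(A)$ of $A=(a_{ij})\in\Rpnn$ has nodes $1,\ldots,n$
and an edge $(i,j)$ of weight $a_{ij}$ whenever $a_{ij}>0$. A {\em
path} $P=(v_0,\ldots,v_L)$ may repeat nodes and edges. Its length is
$l(P)=L$, and its weight $w(P)$ is the product of the weights of its
edges. The edge $(v_p,v_{p+1})$ is said to be in {\em position} $p$.
We write $P[p,q]=(v_p,\ldots,v_q)$, and $\circ$ denotes concatenation.
A {\em cycle} is a nonempty closed path without other repetitions of
nodes. If a path and several closed paths have a connected union, then
the closed paths can be inserted into the path one by one. We call
this {\em splicing}. It keeps the ends of the path, adds the lengths
and multiplies the weights.

We denote by $\lambda(A)$ the maximum of $w(Z)^{1/l(Z)}$ over all
cycles $Z$, with $\lambda(A)=0$ if there are none. The cycles that
attain it are {\em critical}, and their nodes and edges form the {\em
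critical graph} $\crit(A)$. A {\em component} always means a strongly
connected component, and its {\em girth} is the least length of its
cycles. If $\lambda(A)=1$, then all closed paths have weight at most
$1$, and those in $\crit(A)$ have weight $1$ \cite{But}.

A square matrix $M=(m_{pq})$ is {\em nonsingular} if the maximum of
$\prod_p m_{p\pi(p)}$ over all permutations $\pi$ is positive and is
attained only once. The {\em tropical rank} $\rk A$ is the greatest
order of a nonsingular submatrix of $A$. The {\em factor rank} is the
least $f$ such that $A=UV$ with $U\in\Rp^{n\times f}$ and
$V\in\Rp^{f\times n}$. The tropical rank does not grow when rows or
columns are set to zero, and it does not change when they are
multiplied by positive numbers. In particular, it is preserved by a
{\em scaling} $A\mapsto D^{-1}AD$, where $D$ is diagonal with positive
diagonal entries. A scaling also preserves $\lambda(A)$ and
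$\crit(A)$, and it multiplies the weights of all paths from $i$ to $j$
by a common factor.

Let $\lambda(A)=1$, and let $\crit$ be a nonempty {\em completely
reducible} subgraph of $\crit(A)$, that is, a union of critical
cycles. Its cyclicity $\gamma$ is the l.c.m., over its components, of
the g.c.d.\ of the cycle lengths. Put
$B=I\oplus A^{\gamma}\oplus A^{2\gamma}\oplus\cdots$. Let $C$,
respectively $R$, be obtained from $B$ by setting to zero the columns,
respectively the rows, whose indices are not in $\crit$. Let $S$ be
obtained from $A$ by keeping only the entries on the edges of $\crit$.
The {\em CSR product} of $A$ and $\crit$ is $\proj^{(t)}:=CS^tR$.

\begin{proposition}[{\cite[Proposition 3.2 and Theorem 3.3]{SS}}]
\label{p:SS}
Let $\lambda(A)=1$, and let $\omega_{ij}(t)$ be the greatest weight of
a path of length $t$ from $i$ to $j$ that visits a node of $\crit$, or
$0$ if there is no such path.
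\begin{itemize}
\item[1.] $\proj^{(t+\gamma)}=\proj^{(t)}$ for all $t\geq0$.
\item[2.] $\omega_{ij}(t)\leq\proj^{(t)}_{ij}$ for all $t\geq0$, with
equality for all sufficiently large $t$.
\end{itemize}
\end{proposition}

Since $\gamma$ divides $n!$, this has the following consequence.

\begin{corollary}
\label{c:SS}
If $\proj^{(t)}_{ij}>0$, then it is the weight of a path from $i$ to
$j$ that visits $\crit$ and has length congruent to $t$ modulo $n!$.
\end{corollary}

We also need a classical pigeonhole fact. Its use for shortening paths
comes from Hartmann and Arguelles \cite{HA}, see also \cite{CFN,MNS}.

\begin{lemma}
\label{l:zero}
Any family of at least $g$ integers has a nonempty subfamily whose sum
is divisible by $g$.
\end{lemma}
\begin{proof}
Two of the partial sums, the empty one included, agree modulo $g$.
\end{proof}

{\em Throughout Sections~\ref{s:short}--\ref{s:ult}, $r\geq2$ is an
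integer and $A\in\Rpnn$ has $\rk A\leq r$.}

\section{Shortcuts and detours}
\label{s:short}

In this section we describe what the bound on the rank means for the
paths of $\digr(A)$. All our estimates rest on the following
observation.

\begin{lemma}[Exchange]
\label{l:exchange}
For any family of more than $r$ edges $(x_p,y_p)$ of $\digr(A)$, not
necessarily distinct, there is a permutation $\pi\neq\mathrm{id}$ of
the indices such that
\[
\prod_p a_{x_py_{\pi(p)}}\geq\prod_p a_{x_py_p}>0.
\]
\end{lemma}
\begin{proof}
If $x_p=x_q$ or $y_p=y_q$ for some $p\neq q$, transpose $p$ and $q$.
Otherwise $(a_{x_py_q})$ is, up to the order of rows and columns, a
submatrix of $A$ of order greater than $r$. It is singular, so the
identity is not its unique heaviest permutation.
\end{proof}

\begin{corollary}
\label{c:acyclic}
If $\lambda(A)=0$, then every path has length at most $r$.
\end{corollary}
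\begin{proof}
Apply Lemma~\ref{l:exchange} to the edges $(v_p,v_{p+1})$ of a longer
path. For some $p$ we have $\pi(p)<p$, and the edge
$(v_p,v_{\pi(p)+1})$ completes a nonempty closed path.
\end{proof}

A {\em shortcut} of $P=(v_0,\ldots,v_L)$ is a pair of positions $p<q$
such that $a_{v_pv_{q+1}}\geq w(P[p,q+1])$. To {\em take} it is to
replace $P[p,q+1]$ by the edge $(v_p,v_{q+1})$. This reduces the
length by $q-p$ and does not reduce the weight.

Put $\phi_p=w(P[0,p])$ and, for any two positions $p$ and $q$,
\begin{equation}
\label{e:m}
m_{pq}=\phi_p\,a_{v_pv_{q+1}}/\phi_{q+1}.
\end{equation}
Then $m_{pp}=1$. For $p<q$ we have $m_{pq}\geq1$ exactly when $(p,q)$
is a shortcut. For $p>q$ the number
$m_{pq}=w(P[q+1,p])\,a_{v_pv_{q+1}}$ is zero or the weight of a closed
path, so it is at most $1$ if $\lambda(A)=1$.

\begin{lemma}[Shortcuts]
\label{l:shortcut}
Let $\lambda(A)=1$. Among any $r+1$ positions of a path there are two
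that form a shortcut.
\end{lemma}
\begin{proof}
Lemma~\ref{l:exchange} gives a permutation $\pi\neq\mathrm{id}$ of
these positions with $\prod_p m_{p\pi(p)}\geq1$. If no two of them
formed a shortcut, then all factors would be at most $1$, and a factor
with $\pi(p)>p$ would be less than $1$.
\end{proof}

A {\em chord} of a cycle $Z$ is an edge of $\digr(A)$, possibly a
loop, that has both ends on $Z$ and is not an edge of $Z$. A critical
cycle is {\em induced} if none of its chords is critical. A chord and
an arc of $Z$ form a cycle shorter than $Z$. Hence a shortest cycle of
any component of $\crit(A)$ is induced.

Let $\lambda(A)=1$, and let $Z=(z_0,\ldots,z_{g-1},z_0)$ be an induced
critical cycle, with indices taken modulo $g$. We write $Z[b,c]$ for
the arc of $Z$ from $z_b$ to $z_c$ of length between $0$ and $g-1$.
Since $w(Z)=1$, after a scaling we may assume that
\begin{equation}
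\label{e:scaled}
\text{the edges of $Z$ have weight $1$ and its chords have weight $<1$.}
\end{equation}
The second property follows from the first, because a chord then has
the same weight as the noncritical cycle that it forms with an arc of
$Z$. By \eqref{e:scaled} the edges of $Z$ admit no exchange, so
Lemma~\ref{l:exchange} gives
\begin{equation}
\label{e:gr}
g\leq r.
\end{equation}
Thus $Z$ uses up $g$ units of the rank. The next lemma shows that only
$r-g$ units remain for a path that cannot be diverted to $Z$.

\begin{lemma}[Detours]
\label{l:detour}
Let $\lambda(A)=1$, let $Z$ be an induced critical cycle of length
$g$, and let $Q$ be a path of length $k=r-g+1$. There is a path $Q'$
with the same ends and with $w(Q')\geq w(Q)$, which is shorter than
$Q$ or visits $Z$ within its first $k$ steps.
\end{lemma}
\begin{proof}
Assume \eqref{e:scaled}, and assume that $Q=(v_0,\ldots,v_k)$ has no
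shortcut. List the $k$ edges of $Q$ and then the $g$ edges of $Z$ as
$(x_p,y_p)$, and form the matrix $(a_{x_py_q})$ of order $r+1$.
Rescale its first $k$ rows and columns as in \eqref{e:m}. The result
is a matrix
\[
\begin{pmatrix} M_{11}&M_{12}\\ M_{21}&M_{22}\end{pmatrix}
\]
with unit diagonal. The entries of $M_{11}=(m_{pq})$ are at most $1$,
and they are less than $1$ above the diagonal. The off-diagonal
entries of $M_{22}$ are less than $1$ by \eqref{e:scaled}.

By Lemma~\ref{l:exchange} some permutation other than the identity has
weight at least $1$. It cannot stay within the diagonal blocks, so it
uses equally many entries of $M_{12}$ and of $M_{21}$, and at least
one of each. Hence the greatest entries $\alpha$ of $M_{12}$ and
$\beta$ of $M_{21}$ satisfy $\alpha\beta\geq1$. They have the form
$\alpha=\phi_pa_{v_pz_b}$ and $\beta=a_{z_cv_{q+1}}/\phi_{q+1}$ with
$0\leq p,q<k$. Whatever the order of $p$ and $q$, the path
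\[
Q'=Q[0,p]\circ(v_p,z_b)\circ Z[b,c]\circ(z_c,v_{q+1})\circ Q[q+1,k]
\]
has weight $\alpha\beta\,w(Q)$, and it is on $Z$ after $p+1\leq k$
steps.
\end{proof}

When $Q'$ is not shorter than $Q$, we call it a {\em detour}.

\section{CSR products}
\label{s:csr}

In this section we show that every CSR product is dominated by $A^t$
once $t$ reaches the threshold \eqref{e:T}. We assume throughout that
$\lambda(A)=1$.

Fix an induced critical cycle $Z$ of length $g$, and a path $P$ from
$i$ to $j$ that visits $Z$. A {\em substitute} for $P$ is a path $P'$
from $i$ to $j$ that visits $Z$ and satisfies
\[
w(P')\geq w(P),\qquad l(P')\equiv l(P)\pmod g.
\]
This notion is invariant under scaling, so we may assume
\eqref{e:scaled}. We look for a short substitute. Since detours can
lengthen a path, the first quantity to be minimized is not the length
but the time of arrival at $Z$.

\begin{proposition}
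\label{p:girth}
$P$ has a substitute of length at most $gr+r-g+1$.
\end{proposition}
\begin{proof}
For a substitute $P'=(v_0,\ldots,v_L)$, let $\tau$ be the least index
such that $v_{\tau}$ is on $Z$. Choose $P'$ with the least $\tau$ and,
subject to this, with the least $L$. Put $k=r-g+1$.

We first observe that $L-\tau\leq gr$. Otherwise $r+1$ of the
positions $\tau,\ldots,L-1$ are congruent modulo $g$, and by
Lemma~\ref{l:shortcut} two of them form a shortcut. Taking it gives a
shorter substitute with the same $\tau$. This proves the claim if
$\tau\leq k$.

Suppose that $\tau>k$, and put
\[
h_1=\Big\lfloor\frac{\tau-1}{k}\Big\rfloor\geq1,\qquad
h_2=\Big\lfloor\frac{L-\tau}{r+1}\Big\rfloor.
\]
Mark $h_1$ consecutive subpaths of length $k$ in $P'[0,\tau-1]$, the
{\em early blocks}, and $h_2$ consecutive subpaths of length $r+1$ in
$P'[\tau,L]$, the {\em late blocks}. For each early block choose a
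replacement by Lemma~\ref{l:detour}. For each late block choose a
shorter replacement by Lemma~\ref{l:shortcut}. The replacements keep
the ends of the blocks and do not lose weight, so any set of them can
be made simultaneously. The resulting path still visits $v_{\tau}$.

If $h_1+h_2\geq g$, then by Lemma~\ref{l:zero} some nonempty set of
replacements changes the length by a multiple of $g$, and so produces
a substitute. There are three possibilities.
\begin{itemize}
\item[1.] The set contains a detour. The replacements that precede the
first detour only shorten the path, so this detour reaches $Z$ at time
at most $h_1k<\tau$.
\item[2.] The set involves an early block but no detour. Then
$v_{\tau}$ is reached before time $\tau$.
\item[3.] The set involves only late blocks. Then $\tau$ is unchanged
and $L$ decreases.
\end{itemize}
Each of them contradicts the choice of $P'$. Hence $h_2+1\leq g-h_1$.
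Using $\tau\leq(h_1+1)k$ and $r+1-k=g$, we obtain
\[
L\leq(h_1+1)k+(g-h_1)(r+1)-1=gr+k-1-(h_1-1)g<gr+k.\qedhere
\]
\end{proof}

Proposition~\ref{p:girth} suffices when $g<r$. The case $g=r$ is the
analogue of a Hamiltonian critical cycle, which also requires separate
treatment in \cite{MNSS,MNS}. As in \cite{MNS}, we take the path apart
into a short path and cycles, and then reassemble it. The new
difficulty is that arbitrarily many nodes may lie off $Z$.

\begin{proposition}
\label{p:full}
If $g=r$, then $P$ has a substitute of length at most $r^2-r+3$.
\end{proposition}
\begin{proof}
For $r=2$ this is Proposition~\ref{p:girth}, so let $r\geq3$. All
congruences are modulo $r$.

{\em Step 1: removing the edges with no end on $Z$.} Let $(u,v)$ be
such an edge. Apply Lemma~\ref{l:exchange} to $(u,v)$, indexed by $*$,
and to the edges $(z_b,z_{b+1})$, indexed by $b$. By \eqref{e:scaled}
the permutation $\pi$ cannot fix $*$. Let $(*,b_1,\ldots,b_s)$ be the
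cycle of $\pi$ through $*$. The factors coming from the other cycles
of $\pi$ are at most $1$. Therefore the weights of the edges
\[
(u,z_{b_1+1}),\ (z_{b_1},z_{b_2+1}),\ \ldots,\
(z_{b_{s-1}},z_{b_s+1}),\ (z_{b_s},v)
\]
have product at least $a_{uv}$. Join these edges by the arcs
$Z[b_p+1,b_p]$, each of length $r-1$. We get a path from $u$ to $v$ of
length $1+sr$ and weight at least $a_{uv}$, with all inner nodes on
$Z$. After replacing each such edge of $P$ by such a path, we may
assume that every edge of $P$ has an end on $Z$.

{\em Step 2: decomposition into cycles.} A {\em jump} from $z_b$ to
$z_c$ is a chord $(z_b,z_c)$ or a path $(z_b,u,z_c)$ with $u$ off $Z$.
A jump $J$ determines the {\em jump cycle} $Y=J\circ Z[c,b]$, which
satisfies
\begin{equation}
\label{e:jump}
w(Y)=w(J),\qquad l(Y)\equiv l(J)+b-c.
\end{equation}
A jump cycle meets $Z$ and has at most one node off $Z$. Its length is
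at most $r+1$, with equality exactly when $J=(z_b,u,z_{b+1})$. In that
case we call it {\em long}.

Let $Q$ be a path from $z_b$ to $z_c$ composed of edges of $Z$ and of
jumps, with jump cycles $Y_1,\ldots,Y_h$. Each edge of $Z$ raises the
index by $1$, so \eqref{e:jump} gives
\begin{equation}
\label{e:decomp}
w(Q)=\prod_p w(Y_p),\qquad l(Q)\equiv c-b+\sum_p l(Y_p).
\end{equation}
By Step 1 we have $P=U\circ Q\circ V$, where $Q$ is such a path and
$l(U),l(V)\leq1$. Put $P_0=U\circ Z[b,c]\circ V$, so that
$l(P_0)\leq r+1$. Call a family $Y_1,\ldots,Y_h$ of jump cycles, with
repetitions allowed, {\em sufficient} if
\begin{equation}
\label{e:suff}
w(P_0)\prod_p w(Y_p)\geq w(P),\qquad
l(P_0)+\sum_p l(Y_p)\equiv l(P).
\end{equation}
Sufficient families exist by \eqref{e:decomp}. Choose one with the
fewest long members and, subject to this, with the fewest members.
Replacing each member by a heaviest member of the same length, we may
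assume that members of equal length coincide.

No nonempty subfamily has total length divisible by $r$, since it
could be deleted. Hence $h\leq r-1$ by Lemma~\ref{l:zero}, and every
member that is not long has length at most $r-1$.

{\em Step 3: families with a long member.} Let $Y$ be a long member,
with jump $(z_b,u,z_{b+1})$. We claim that if $Y$ occurs more than
once, then $a_{uu}\geq w(Y)$.

Apply Lemma~\ref{l:exchange} to the $r+1$ edges of $Y$. It gives a
union $F\neq Y$ of disjoint cycles that covers exactly the nodes of
$Y$ and has $w(F)\geq w(Y)$. If $F$ contains the loop $(u,u)$, the
claim follows from \eqref{e:scaled}. Otherwise $F$ consists of one
jump $(z_c,u,z_d)$, of chords and of edges of $Z$. By
\eqref{e:decomp}, its jump cycles have total weight $w(F)$ and total
length congruent to $l(Y)$. We show that this is impossible.
\begin{itemize}
\item[1.] Let $d\not\equiv c+1$. Then no jump cycle of $F$ is long.
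Replacing one copy of $Y$ by these cycles gives a sufficient family
with fewer long members.
\item[2.] Let $d\equiv c+1$ and $c\not\equiv b$. Replace two copies of
$Y$ by the cycles of the chords in $F$ and the cycles of the jumps
$(z_b,u,z_{c+1})$ and $(z_c,u,z_{b+1})$. These two jumps use the same
four edges as $(z_b,u,z_{b+1})$ and $(z_c,u,z_{c+1})$, so the family
stays sufficient by \eqref{e:jump}. None of the new cycles is long.
\item[3.] Let $d\equiv c+1$ and $c\equiv b$. Since $F\neq Y$, there is
a chord in $F$, and \eqref{e:scaled} gives $w(F)<w(Y)$.
\end{itemize}
This proves the claim.

Now keep one copy of $Y$ and replace the other copies, if there are
any, by the loop $(u,u)$. Both relations \eqref{e:suff} remain true.
No member has length $r-1$, because $(r+1)+(r-1)\equiv0$. Thus besides
$Y$ there are at most $r-2$ cycles, each of length at most $r-2$. All
of them meet $Y$, and so does $P_0$. Splicing gives a substitute of
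length at most
\[
2(r+1)+(r-2)^2=r^2-2r+6\leq r^2-r+3.
\]

{\em Step 4: families with no long member.} If every member meets
$P_0$, splicing gives a substitute of length at most
$r+1+(r-1)^2=r^2-r+2$. So let $Y_1$ be disjoint from $P_0$. If $P_0$
has $s$ nodes on $Z$, then $l(P_0)\leq s+1$ and $l(Y_1)\leq r-s+1$.
Splicing $P_0$, one copy of $Z$ and all members gives a substitute of
length at most
\[
(r+2)+r+(r-2)(r-1)=r^2-r+4.
\]

It remains to treat the case of equality. Then $h=r-1$, the members
$Y_2,\ldots,Y_h$ have length $r-1$, and both estimates for $l(P_0)$
and $l(Y_1)$ are attained. If $l(Y_1)=x\leq r-2$, then $Y_1$ and $x$
other members have total length $xr$, which is excluded. Hence
$l(Y_1)=r-1$, all members equal one cycle $Y$, and $s=2$. After
renumbering $Z$ we have
\[
P_0=(i,z_0,z_1,j),\qquad Y=(u,z_2,\ldots,z_{r-1},u)
\]
with $u$ off $Z$. The substitute can then be arranged as
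$Q_1\circ Y^{r-2}\circ Q_2$, where $Y^{r-2}$ stands for $r-2$ copies
of $Y$ and
\[
Q_1=(i,z_0,\ldots,z_{r-1},u),\qquad
Q_2=(u,z_2,\ldots,z_{r-1},z_0,z_1,j).
\]
Both $Q_1$ and $Q_2$ have length $r+1$. By Lemma~\ref{l:shortcut} they
have shortcuts, which save $d_1$ and $d_2$ edges, where
$1\leq d_1,d_2\leq r$.

If some $d_p\neq r-1$, take this shortcut alone and delete
$(d_p\bmod r)\leq r-2$ copies of $Y$. The other one of $Q_1,Q_2$ still
visits $Z$. If $d_1=d_2=r-1$, take both shortcuts and delete all
copies of $Y$. The shortened $Q_1$ has length $2$, and its middle node
is on $Z$. In both cases the length drops by a positive multiple of
$r$ and the weight does not drop, so we obtain the required
substitute.
\end{proof}

\begin{theorem}[Path reduction]
\label{t:reduction}
Let $Z$ be an induced critical cycle of length $g$. Every path $P$
that visits $Z$ has a substitute $P'$ with
\begin{equation}
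\label{e:reduction}
l(P')\leq\min\{r^2-r+3,\ gr+r-g+1\}=T(r,g)+g-1.
\end{equation}
If $t\geq T(r,g)$ and $t\equiv l(P)\pmod g$, then copies of $Z$ can be
spliced into $P'$ so that its length becomes exactly $t$.
\end{theorem}
\begin{proof}
By \eqref{e:gr} we have $g\leq r$. If $g<r$, the minima in \eqref{e:T}
and \eqref{e:reduction} are attained by their second entries, and we
use Proposition~\ref{p:girth}. If $g=r$, they are attained by their
first entries, and we use Proposition~\ref{p:full}. Finally,
$t-l(P')$ is a multiple of $g$ greater than $-g$, so it is
nonnegative.
\end{proof}

\begin{theorem}[Domination]
\label{t:dom}
Let $\proj^{(t)}$ be the CSR product of $A$ and any nonempty
completely reducible subgraph $\crit$ of $\crit(A)$. If all components
of $\crit(A)$ have girth at most $g$, then $\proj^{(t)}\leq A^t$ for
all $t\geq T(r,g)$.
\end{theorem}
\begin{proof}
Let $\proj^{(t)}_{ij}>0$, and take the path given by
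Corollary~\ref{c:SS}. It visits a node $v$ of some component $H$ of
$\crit(A)$. Let $Z$ be a shortest cycle of $H$, of length $g'\leq g$.
Splice in $g'$ copies of a closed path of $H$ that passes through $v$
and meets $Z$. The new path visits $Z$, has weight $\proj^{(t)}_{ij}$,
and has length congruent to $t$ modulo $g'$. Since
$T(r,g')\leq T(r,g)$, Theorem~\ref{t:reduction} gives a path from $i$
to $j$ of length $t$ and of weight at least $\proj^{(t)}_{ij}$.
\end{proof}

\section{Nachtigall expansions}
\label{s:nacht}

In this section we prove the main result and compare it with the
earlier bounds. We begin with the construction of
\cite[Section 4]{SS}.

Let $\lambda(A)>0$ and put $A_1=A$. As long as
$\lambda_{\mu}:=\lambda(A_{\mu})$ is positive, choose a nonempty
completely reducible subgraph $\crit_{\mu}$ of $\crit(A_{\mu})$, with
node set $N_{\mu}$. Obtain $A_{\mu+1}$ from $A_{\mu}$ by setting the
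rows and columns with indices in $N_{\mu}$ to zero. The process stops
with $\lambda(A_{m+1})=0$, and $\lambda_1\geq\cdots\geq\lambda_m$. Let
\[
\nacht_{\mu}^{(t)}=C_{\mu}S_{\mu}^tR_{\mu}
\]
be the CSR product of $A_{\mu}/\lambda_{\mu}$ and $\crit_{\mu}$. Note
that $\rk A_{\mu}\leq r$ for all $\mu$.

\begin{theorem}[Nachtigall expansion]
\label{t:main}
Let $A\in\Rpnn$ have $\lambda(A)>0$ and tropical rank at most $r$,
where $r\geq2$. For any choice of the subgraphs $\crit_{\mu}$, and for
all $t\geq(r-1)^2+3$,
\begin{equation}
\label{e:main}
A_{\mu}^t=\bigoplus_{\nu=\mu}^m\lambda_{\nu}^t\nacht_{\nu}^{(t)},
\qquad\mu=1,\ldots,m.
\end{equation}
In particular, $A^t=\bigoplus_{\nu=1}^m\lambda_{\nu}^t
\nacht_{\nu}^{(t)}$. If all components of
$\crit(A_1),\ldots,\crit(A_m)$ have girth at most $g$, then the same
holds for all $t\geq g(r-2)+r+2$.
\end{theorem}
\begin{proof}
In both cases $t\geq T(r,g)\geq r+1$. For $\nu\geq\mu$,
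Theorem~\ref{t:dom} applied to $A_{\nu}/\lambda_{\nu}$ gives
$\lambda_{\nu}^t\nacht_{\nu}^{(t)}\leq A_{\nu}^t\leq A_{\mu}^t$.

Conversely, let $P$ be a path of length $t$ from $i$ to $j$ in
$\digr(A_{\mu})$. By Corollary~\ref{c:acyclic} it is not a path of
$\digr(A_{m+1})$. So there is a least $\nu\geq\mu$ such that $P$
visits $N_{\nu}$. Then $P$ lies in $\digr(A_{\nu})$, and
$w(P)\leq\lambda_{\nu}^t(\nacht_{\nu}^{(t)})_{ij}$ by
Proposition~\ref{p:SS}.
\end{proof}

Both thresholds are attained, see Examples 1 and 2 in
Section~\ref{s:ex}.

\begin{remark}
\label{r:old}
The bounds $(n-1)^2+1$ of \cite{MNS} and $(f-1)^2+2$ of \cite{KMNS}
can be recovered from ours when $n,f\geq3$. By the proof above, it is
enough to recover the inequality $A^t\geq\proj^{(t)}$ for
$\lambda(A)=1$ and $\crit=\crit(A)$, the choice that gives the largest
CSR product. In this case \eqref{e:main} shows that
$\proj^{(t)}=\lim_{k\to\infty}A^{t+k\,n!}$.

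If $\rk A<n$, use $(n-2)^2+3\leq(n-1)^2+1$. If $\rk A=n$, fix $i$ and
$j$. Add two nodes $x,y$ and edges $(x,i)$, $(j,y)$ of weight $1$, and
call the new matrix $\hat A$. Its row $y$ and column $x$ are zero.
Choose $\hat a_{xy}\geq0$ so that, in the remaining submatrix of order
$n+1$, the heaviest permutation using this entry ties with the
heaviest one avoiding it. Then $\rk\hat A\leq n$ and
$(\hat A^{t+2})_{xy}=(A^t)_{ij}$ for all $t\geq0$. Theorem~\ref{t:dom}
for $\hat A$ now gives $(A^t)_{ij}\geq\proj^{(t)}_{ij}$ for
$t\geq(n-1)^2+1$. Finally, if $A=UV$ with inner dimension $f$, apply
this bound to $VU$ and use $A^{t+1}=U(VU)^tV$.
\end{remark}

\section{Expansions with few terms}
\label{s:few}

In this section we show that, slightly later, the size of the
expansion is also bounded by the tropical rank. The idea of discarding
terms by means of a singular principal submatrix is due to Izhakian
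and Merlet \cite{IM}. Theorem~\ref{t:reduction} allows us to do this
at a time that does not depend on $n$.

Choose each $\crit_{\mu}$ to be an induced critical cycle $Z_{\mu}$ of
$A_{\mu}$, and let $g_{\mu}$ be its length. Recall that a {\em
monomial} matrix has exactly one nonzero entry in each row and column.

\begin{theorem}[Short expansion]
\label{t:few}
Let $\lambda(A)>0$. There is a set $\Sigma\subseteq\{1,\ldots,m\}$
with $\sum_{\mu\in\Sigma}g_{\mu}\leq r$ such that
\begin{equation}
\label{e:few}
A^t=\bigoplus_{\mu\in\Sigma}\lambda_{\mu}^t\nacht_{\mu}^{(t)}
\qquad\text{for all $t\geq r^2+r+2$.}
\end{equation}
Consequently $A^t=CS^tR$ for these $t$, where $S$ is a monomial matrix
of order at most $r$, and $C$, $S$, $R$ do not depend on $t$.
\end{theorem}
\begin{proof}
Call $\nu$ {\em redundant} if there is $\mu<\nu$ such that
$\lambda_{\nu}^t\nacht_{\nu}^{(t)}\leq\lambda_{\mu}^t\nacht_{\mu}^{(t)}$
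for all $t\geq r^2+r+2$. Let $\Sigma$ consist of the other indices.
Then \eqref{e:few} follows from Theorem~\ref{t:main}, and we have to
bound $\sum_{\mu\in\Sigma}g_{\mu}$.

For a set $\Theta$ of indices, let $Z_{\Theta}$ be the union of the
disjoint cycles $Z_{\mu}$ with $\mu\in\Theta$, and let $N_{\Theta}$ be
its node set. Call $\Theta$ {\em dependent} if there is a union
$F\neq Z_{\Theta}$ of disjoint cycles with node set $N_{\Theta}$ and
$w(F)\geq w(Z_{\Theta})$. By Lemma~\ref{l:exchange}, $\Theta$ is
dependent whenever $|N_{\Theta}|>r$. So it suffices to prove that the
greatest element of a minimal dependent set is redundant.

Let $\Theta$ be a minimal dependent set, with $F$ as above. By
\eqref{e:scaled} it has at least two elements. The graph
$F\cup Z_{\Theta}$ is connected. Indeed, otherwise minimality would
show that, on each connected part, $F$ either coincides with
$Z_{\Theta}$ or is strictly lighter, contrary to the choice of $F$.
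Put
\[
\mu=\min\Theta,\quad\nu=\max\Theta,\quad
\Theta'=\Theta\setminus\{\mu,\nu\},\quad g=g_{\nu},\quad
s=|N_{\Theta'}|.
\]
As $\Theta\setminus\{\mu\}$ is not dependent, we have $s\leq r-g$.
Dividing $A$ by $\lambda_{\nu}$, we assume that $\lambda_{\nu}=1$.
Then all cycles of $Z_{\Theta}$ have weight at least $1$, and
$w(F)\geq w(Z_{\mu})=\lambda_{\mu}^{g_{\mu}}$.

Let $t\geq r^2+r+2$ and $(\nacht_{\nu}^{(t)})_{ij}>0$. By
Corollary~\ref{c:SS} and Theorem~\ref{t:reduction}, there is a path
$P$ from $i$ to $j$ in $\digr(A_{\nu})$ that visits $Z_{\nu}$ and
satisfies
\[
w(P)\geq(\nacht_{\nu}^{(t)})_{ij},\qquad
l(P)\equiv t\pmod g,\qquad l(P)\leq gr+r-g+1.
\]
Put $x=\max(g,2)$, which is a multiple of $g$. Splice into $P$ the
cycles of $F$, the cycles $Z_{\mu}$ and $Z_{\nu}$, and $x-1$ copies of
each cycle of $Z_{\Theta'}$. This is possible because
$F\cup Z_{\Theta}$ is connected. The new path has weight at least
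$w(P)\lambda_{\mu}^{2g_{\mu}}$ and length $\ell+2g_{\mu}$, where
\[
\ell=l(P)+2g+xs\equiv t\pmod g.
\]
If $g\geq2$, then $\ell-g+1\leq g(2r-g)+r+2\leq r^2+r+2$. If $g=1$,
then $\ell\leq4r\leq r^2+r+2$. In both cases $\ell\leq t$. Adding
copies of $Z_{\nu}$, we get a path of the same weight and of length
$t+2g_{\mu}$, which lies in $\digr(A_{\mu})$ and visits $Z_{\mu}$. By
Proposition~\ref{p:SS},
\[
(\nacht_{\nu}^{(t)})_{ij}\,\lambda_{\mu}^{2g_{\mu}}\leq
\lambda_{\mu}^{t+2g_{\mu}}(\nacht_{\mu}^{(t+2g_{\mu})})_{ij}=
\lambda_{\mu}^{t+2g_{\mu}}(\nacht_{\mu}^{(t)})_{ij}.
\]
Hence $\nu$ is redundant.

For the last assertion, let $S$ be the block diagonal matrix formed by
the restrictions of $\lambda_{\mu}S_{\mu}$ to $N_{\mu}$, for
$\mu\in\Sigma$. Assemble $C$ from the corresponding columns of the
matrices $C_{\mu}$, and $R$ from the corresponding rows of the
matrices $R_{\mu}$.
\end{proof}

Example 1 below shows that the threshold in Theorem~\ref{t:few} cannot
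be less than $(r-1)^2+3$. So its leading term is optimal, but we have
not determined its exact value.

\begin{corollary}
\label{c:factor}
The factor rank of $A^t$ is at most $r$ for all $t\geq r^2+r+2$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{t:few} if $\lambda(A)>0$, and
Corollary~\ref{c:acyclic} otherwise.
\end{proof}

\section{Ultimate expansion}
\label{s:ult}

In this section we bound the time after which the ultimate expansion
of \cite[Theorem 5.6]{SS} holds. Any such bound has to involve the
entries of $A$. We follow \cite{HA,MNS} in comparing a path that
avoids the critical graph with a short path through it. Bounds of this
kind in terms of the factor rank are given in \cite{KMNS}.

Let $\lambda(A)>0$. Call the maximum cycle geometric mean of a
component of $\digr(A)$ its {\em rate}, and let
$\rho_1>\cdots>\rho_q$ be the distinct positive rates. Obtain
$A_{\mu}^{\circ}$ from $A$ by setting to zero the rows and columns of
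all components with rate greater than $\rho_{\mu}$. Let
$\ultim_{\mu}^{(t)}$ be the CSR product of
$A_{\mu}^{\circ}/\rho_{\mu}$ and its whole critical graph.

Obtain $B_{\mu}$ from $A_{\mu}^{\circ}$ by setting its critical rows
and columns to zero. Then $\lambda(B_{\mu})<\rho_{\mu}$, so we can fix
$\theta>1$ such that $\theta\lambda(B_{\mu})\leq\rho_{\mu}$ for all
$\mu$. Let $a_{\max}$ and $a_{\min}$ be the greatest and the least
positive entries of $A$.

\begin{theorem}[Ultimate expansion]
\label{t:ult}
We have $A^t=\bigoplus_{\mu=1}^q\rho_{\mu}^t\,\ultim_{\mu}^{(t)}$ for
all
\[
t\geq\max\Big\{(r-1)^2+3,\ \
r+(r^2-r+3)\,\frac{\log(a_{\max}/a_{\min})}{\log\theta}\Big\}.
\]
\end{theorem}
\begin{proof}
Theorem~\ref{t:dom} gives
$\rho_{\mu}^t\ultim_{\mu}^{(t)}\leq(A_{\mu}^{\circ})^t\leq A^t$.

Conversely, let $P$ be a path of length $t$ from $i$ to $j$. Since
$t>r$, Corollary~\ref{c:acyclic}, applied to the principal submatrix
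on the nodes of $P$, shows that $P$ visits a component with positive
rate. Let $\rho_{\mu}$ be the greatest rate that it meets, so that $P$
lies in $\digr(A_{\mu}^{\circ})$. Dividing $A$ by $\rho_{\mu}$, we
assume that $\rho_{\mu}=1$, and then $a_{\min}\leq1\leq a_{\max}$. We
have to show that $w(P)\leq(\ultim_{\mu}^{(t)})_{ij}$. If $P$ visits
$\crit(A_{\mu}^{\circ})$, this is Proposition~\ref{p:SS}.

Otherwise $P$ lies in $\digr(B_{\mu})$, and $\beta:=\lambda(B_{\mu})$
is positive by Corollary~\ref{c:acyclic}. Repeated use of
Lemma~\ref{l:shortcut} for $B_{\mu}/\beta$ reduces $P$ to at most $r$
edges, whence $w(P)/\beta^t\leq(a_{\max}/\beta)^r$. With $L=r^2-r+3$,
the assumption on $t$ gives
\[
w(P)\leq\theta^{-(t-r)}a_{\max}^r\leq
(a_{\min}/a_{\max})^L\,a_{\max}^L=a_{\min}^L.
\]
On the other hand, $P$ visits a component of rate $1$. This component
contains an induced critical cycle $Z$ of $A_{\mu}^{\circ}$, of some
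length $g$. Splice into $P$ exactly $g$ copies of a closed path of
this component that meets both $P$ and $Z$, and apply
Theorem~\ref{t:reduction} to $A_{\mu}^{\circ}$. We get a path of
length $t$ from $i$ to $j$ that visits $Z$ and consists of copies of
$Z$ and at most $L$ further edges. Its weight is at least
$a_{\min}^L$, so $a_{\min}^L\leq(\ultim_{\mu}^{(t)})_{ij}$ by
Proposition~\ref{p:SS}.
\end{proof}

For irreducible $A$ there is only one term. Theorem~\ref{t:ult} then
bounds the time at which $(A/\lambda(A))^t$ becomes periodic, without
reference to the order or the factor rank of $A$.

\section{Examples}
\label{s:ex}

The first two examples show that Theorem~\ref{t:main} is sharp. The
third one recalls how far apart the two ranks can be. We write $J$ for
the matrix of all ones.

{\em Example 1.} Let $1\leq g<r$ be coprime. We start from the
extremal digraph of Wielandt and Dulmage--Mendelsohn \cite{DM,Wie},
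which is the cycle $(1,2,\ldots,r,1)$ with the extra edge $(g,1)$. Its
only cycles have lengths $r$ and $g$. Add two nodes $x,y$ and the
edges
\[
(x,g+1),\qquad(r,y),\qquad(x,y).
\]
Let $A$ be the $0$--$1$ matrix of this digraph. Its critical graph is
the original digraph, which has girth $g$.

The principal submatrix on $1,\ldots,r$ is nonsingular, because the
long cycle is its only permutation of positive weight. Row $y$ and
column $x$ of $A$ are zero. The remaining submatrix of order $r+1$ has
two permutations of weight $1$. One consists of the long cycle and the
edge $(x,y)$, and the other consists of the short cycle and the path
$(x,g+1,\ldots,r,y)$. Hence $\rk A=r$. The only purpose of the edge
$(x,y)$ is to create this tie.

The paths from $x$ to $y$ have lengths $1$, $r-g+1$, and
\[
r-g+1+br+cg,\qquad b\geq1,\ c\geq0.
\]
All large integers occur among them. The number $t_0=g(r-2)+r+1$ does
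not occur. Indeed, it exceeds $r-g+1$, and $br+cg=g(r-1)$ would force
$g$ to divide $b$, so that $br\geq gr$. Thus $(A^{t_0})_{xy}=0$, while
$(A^t)_{xy}=1$ for all large $t$.

The zero pattern of the right-hand side of \eqref{e:intro} is periodic
in $t$. So no expansion into periodic terms with positive growth
rates, however they are chosen, holds for all $t\geq t_0$. Hence the
threshold $g(r-2)+r+2$ is attained. For $g=r-1$ it equals
$(r-1)^2+3$.

For instance, $r=3$ and $g=2$ give, with the nodes in the order
$1,2,3,x,y$,
\[
A=\begin{pmatrix}
0&1&0&0&0\\
1&0&1&0&0\\
1&0&0&0&1\\
0&0&1&0&1\\
0&0&0&0&0
\end{pmatrix}.
\]
The entries $(A^t)_{xy}$ for $t\geq1$ are $1,1,0,0,1,0,1,1,1,\ldots$,
and the expansion starts exactly at $t=7$. Here $n=5$ and $f=4$, so
that $(n-1)^2+1=17$ and $(f-1)^2+2=11$.

{\em Example 2.} The same thresholds are attained by positive
matrices. Take $A$ from Example 1, let $0<\varepsilon<1$, and put
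\[
A'=(I\oplus\varepsilon J)\,A\,(I\oplus\varepsilon J).
\]
The tropical rank of a product does not exceed that of any factor
\cite{AGG}, so $\rk A'\leq r$. The entries of $A'$ equal $1$ where
those of $A$ do, and the others lie strictly between $0$ and $1$. So
$A'$ has the same critical graph and the same paths of weight $1$ as
$A$. By Proposition~\ref{p:SS}, the first term of its expansion
satisfies $(\nacht_1^{(t)})_{xy}=1$ for all $t$. But
$((A')^{t_0})_{xy}<1$, so the expansion fails at $t_0$.

{\em Example 3.} Let $A$ be obtained from the $n\times n$ matrix $J$
by setting the diagonal to zero, cf.\ \cite{DSS}. A $3\times3$
submatrix has at most one zero in each row and column, so it has at
least two permutations of weight $1$. The same holds for larger
submatrices, and therefore $\rk A\leq2$. If $A=UV$ with inner
dimension $f$, then the $n$ distinct row supports of $A$ are unions of
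row supports of $V$, so $f\geq\log_2n$. Hence the Wielandt-type bounds
in terms of $n$ or $f$ are unbounded on the matrices of tropical rank
$2$. By Theorem~\ref{t:main}, the expansion of every such matrix holds
from $t=4$ on.

\end{document}
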